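\documentclass[reqno]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\HH}{\mathscr H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\chr}{char}

\title[Height functions and simple modules]{Height functions and simple modules of cyclotomic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
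We prove that every generic linear function on boxes which increases along diagonals gives a unitriangular labelling of the simple modules of a cyclotomic Hecke algebra in characteristic zero, and we give the isomorphisms between any two of these labellings. We also extend James's regularisation theorem to every level, over any field.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $\F$, positive integers $\ell$ and $r$, and $\kappa=(\kappa_1,\ldots,\kappa_\ell)\in\Z^\ell$. Let $\HH_{\ell,r}$ be either the cyclotomic Hecke algebra of type $G(\ell,1,r)$ with parameters $q\in\F\setminus\{0,1\}$ and $q^{\kappa_1},\ldots,q^{\kappa_\ell}$, or the degenerate cyclotomic Hecke algebra with parameters $\kappa_1,\ldots,\kappa_\ell$. In the second case put $q=1$. Let $e\ge2$ be minimal such that $1+q+\cdots+q^{e-1}=0$, with $e=\infty$ if there is no such integer. Each element $\lambda$ of the set $\Lambda_{\ell,r}$ of $\ell$-partitions of $r$ indexes a Specht module $S^\lambda$. For a simple module $D$, write $d_{\lambda D}=[S^\lambda:D]$. The \emph{column} of $D$ is the set of $\lambda$ with $d_{\lambda D}\ne0$.

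A cellular basis with Specht modules as cell modules attaches to $D$ an extreme element of its column. Its decomposition number is $1$, and it determines $D$. The basis of \cite{DJM} gives the Kleshchev $\ell$-partitions \cite{Ari}, and further labellings are constructed in \cite{GJ,CGG,Bow}. Rui and Song \cite{RS} determined how several such labellings are related for the degenerate algebra over $\mathbb C$. They left the root of unity case open.

The aim of this paper is to show that this behaviour of extreme elements extends far beyond the orders that come from cellular bases. Give the box in row $u$ and column $v$ of the $k$th component the \emph{height}
$$h(u,v,k)=au+bv+c_k,$$
where $a,b,c_1,\ldots,c_\ell$ are real numbers. Let $H(\lambda)$ be the sum of the heights of the boxes of $\lambda$. The orders of \cite{DJM,CGG,Bow} are refined by functions $H$ with $a+b=0$. Our main result, Theorem~\ref{main1}, treats the whole half-space $a+b>0$.
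\begin{quote}
\emph{Suppose that $\chr\F=0$ or $e=\infty$, and that $h$ is generic with $a+b>0$. Then $H$ has a unique maximum $\lambda_h(D)$ on the column of each simple module $D$. The decomposition number there is $1$, and $D\mapsto\lambda_h(D)$ is injective.}
\end{quote}
So each such $h$ gives a unitriangular basic set. In other words, every vertex on the upper boundary of the Newton polytope of a column has decomposition number $1$ and is a label of $D$. Theorem~\ref{main2} computes $\lambda_{h'}(D)$ from $\lambda_h(D)$ by moving boxes, without any knowledge of decomposition numbers. This includes the generalized Mullineux involution of \cite{JL}, and the change of the order of the parameters studied in \cite{RS}, at all roots of unity.

Most of these basic sets appear to be new even for the Iwahori--Hecke algebra of the symmetric group. Theorem~\ref{main3} describes many of them in closed form. For example, let $\ell=1$, $e<\infty$ and $\chr\F=0$, and let $\theta\in(0,e)$ be irrational. Then the partitions with no hook of length $en$ and leg length $\lfloor n\theta\rfloor$, for any $n\ge1$, form a unitriangular basic set. These are the $e$-restricted partitions if $\theta<1$ and the $e$-regular partitions if $\theta>e-1$. Fayers \cite{F1} found the intermediate sets as models of a crystal, following Berg \cite{Be}, and related them to the Mullineux map in \cite{F2}. Sam and Tingley \cite{ST} extended the models to higher levels, using torus actions on quiver varieties. Those results are about crystals. What we add is the connection with decomposition matrices.

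The proof has two parts. In the first, either $e=\infty$ or $eb/(a+b)\in\{1,\ldots,e-1\}$. Then the boxes lie on ladders, and we compare an extremal word of $D$ with a monomial degeneration of a generic module over a preprojective algebra. This works over any field. It gives Corollary~\ref{james}, the analogue in every level of James's regularisation theorem \cite{Ja}. Ladder weights were used in level one by Kleshchev and Nash \cite{KN}, and there are related highest weight arguments in \cite{KTWWY}. The degeneration is the one of \cite{ST}, and the use of extra vertices for the components is familiar from \cite{Li}.

For other height functions there are no ladders of this kind. In the second part we replace $(e,\ell,r)$ by $(pe,p\ell,pr)$ for a large prime $p$. On this cover the first part gives all the inequalities we need. Lusztig's theory of diagram automorphisms \cite{Lu} preserves decomposition numbers modulo $p$, which carries the inequalities back to $\HH_{\ell,r}$. This is the only step that needs characteristic zero. We do not know whether Theorem~\ref{main1} holds for all generic $h$ when $\chr\F>0$ and $e<\infty$.

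Section~2 fixes notation and recalls some results on quiver Hecke algebras. Sections~3 and~4 contain the two parts of the argument. The main theorems are proved in Section~5.

\section{Cyclotomic Hecke algebras}

Let $I=\Z/e\Z$, with $I=\Z$ if $e=\infty$. A \emph{box} is a triple $A=(u,v,k)$ with $u,v\in\Z_{\ge0}$ and $1\le k\le\ell$. Its \emph{residue} is $\res A=\kappa_k+v-u\in I$, and an $i$-box is a box of residue $i$. A \emph{diagonal} is the set of boxes with given $k$ and $v-u$. We identify $\lambda\in\Lambda_{\ell,r}$ with $\{(u,v,k)\mid v<\lambda^{(k)}_{u+1}\}$. This is a subset of
$$B_r=\{(u,v,k)\mid u+v<r\}.$$

\begin{Defn}\label{height}
A \emph{height function} is a function $h(u,v,k)=au+bv+c_k$ with real coefficients, normalized by $a+b=1$. For $i\in I$ and $t\in\mathbb R$, let $U_h(i,t)$ be the set of $i$-boxes of height greater than $t$. For $\nu,\lambda\in\Lambda_{\ell,r}$, write $\nu\preceq_h\lambda$ if
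$$|\nu\cap U_h(i,t)|\le|\lambda\cap U_h(i,t)|\quad\text{for all $i$ and $t$.}$$
The equivalence classes of this preorder are the \emph{$h$-classes}.
\end{Defn}

So two $\ell$-partitions are in the same $h$-class if and only if they have the same number of boxes of each residue and height. If $\nu\preceq_h\lambda$ and their classes differ, then $H(\nu)<H(\lambda)$.

We call $h$ \emph{generic} if distinct boxes of $B_r$ with the same residue have distinct heights. In this case each $h$-class has one element. The non-generic height functions form a finite union of hyperplanes, and the components of its complement are the \emph{chambers}. Suppose that $h$ is generic and that $h_0$ lies in the closure of its chamber. Then
\begin{equation}\label{refine}
\text{for all $i$ and $t$, there is $t'$ with } U_{h_0}(i,t)\cap B_r=U_h(i,t')\cap B_r.
\end{equation}
In particular, $\nu\preceq_h\lambda$ implies $\nu\preceq_{h_0}\lambda$.

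\begin{Defn}\label{tri}
A height function $h$ is \emph{triangular} if there is an $h$-class $C_h(D)$ for each simple $\HH_{\ell,r}$-module $D$, such that
\begin{itemize}
\item[(T1)] $d_{\lambda D}=1$ for all $\lambda\in C_h(D)$,
\item[(T2)] if $d_{\nu D}\neq0$ and $\lambda\in C_h(D)$, then $\nu\preceq_h\lambda$,
\item[(T3)] $C_h(D)\ne C_h(D')$ if $D\not\cong D'$.
\end{itemize}
The class $C_h(D)$ is then unique. If $h$ is also generic, we write $C_h(D)=\{\lambda_h(D)\}$.
\end{Defn}

For a quiver $Q$ without loops, let $R_Q$ be the quiver Hecke algebra over $\F$, defined by the polynomials attached to $Q$ in \cite{Ro,VV}. By a module we mean a finite dimensional graded module with its grading forgotten. For a word $\bi$ in the vertices of $Q$, let $[N:\bi]=\dim e(\bi)N$. The \emph{words of $N$} are those with $[N:\bi]\ne0$, and the \emph{character} of $N$ is the function $\bi\mapsto[N:\bi]$. We use the following facts from \cite[Sections~2--3]{KL}.
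\begin{itemize}
\item The characters of the simple modules are linearly independent. The character of an induction product is the shuffle product of the characters.
\item The number $[N:\bi]$ is unchanged if we swap two consecutive letters of $\bi$ which are not joined in $Q$.
\item Let $L$ be simple, and let $n$ be maximal such that a word of $L$ begins with $i^n$. There is a simple module $L'$ with $[L:i^n\bj]=n!\,[L':\bj]$ for all $\bj$. For fixed $i$, the pair $(n,L')$ determines $L$.
\end{itemize}

Let $\iota=(i_1,\ldots,i_N)$ be a sequence of vertices. Apply the last operation to $L$ with $i=i_1$, then to $L'$ with $i=i_2$, and so on. The resulting sequence $\bn=(n_1,\ldots,n_N)$ is the \emph{string of $L$ along $\iota$}. Write $\iota^{\bn}=i_1^{n_1}\cdots i_N^{n_N}$ and $\bn!=n_1!\cdots n_N!$. Induction on $N$ gives the following result.

\begin{lemma}\label{string}
Let $\bn$ be the string of a simple module $L$ along $\iota$.
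\begin{enumerate}
\item The sequence $\bn$ is the lexicographically largest one such that a word of $L$ begins with $\iota^{\bn}$.
\item If $\iota^{\bn}$ is itself a word of $L$, then $[L:\iota^{\bn}]=\bn!$, and $L$ is the only simple module of its weight with string $\bn$.
\end{enumerate}
\end{lemma}

Let $\Gamma$ be the quiver with vertex set $I$ and arrows $i\to i+1$. By \cite{BK}, $\HH_{\ell,r}$ is a cyclotomic quotient of $R_\Gamma$. This quotient and its Specht modules are defined for any $e$ and $\kappa$ over any field, and $[S^\nu:\bi]$ is the number of standard $\nu$-tableaux with residue sequence $\bi$ \cite{KMR}. Sections~2 and~3 apply in this generality. We will use this to vary $e$.

Let $\Gamma^\sharp$ be obtained from $\Gamma$ by adding vertices $*_1,\ldots,*_\ell$, called \emph{roots}, and arrows $*_k\to\kappa_k$. We say that $*_k$ is the \emph{parent} of the box $(0,0,k)$, and that $(u,v,k)$ is a parent of $(u+1,v,k)$ and of $(u,v+1,k)$. A \emph{rooted $\nu$-tableau} is a listing of all roots and all boxes of $\nu$ in which each box comes after its parents. Its word is obtained by replacing each box by its residue.

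\begin{lemma}\label{sharp}
\begin{enumerate}
\item For each $\nu\in\Lambda_{\ell,r}$, there is an $R_{\Gamma^\sharp}$-module $S^\sharp(\nu)$ such that $[S^\sharp(\nu):\bi]$ is the number of rooted $\nu$-tableaux with word $\bi$.
\item Consider the composition factors of the modules $S^\sharp(\nu)$ which have a word beginning with $*_1\cdots*_\ell$. There is a bijection $D\mapsto D^\sharp$ from the simple $\HH_{\ell,r}$-modules to these factors, and $d_{\nu D}=[S^\sharp(\nu):D^\sharp]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take the level one Specht module of $\nu^{(k)}$ with parameter $\kappa_k$. Add a strand coloured $*_k$ on the left, and let the new dot $y_1$ and the new crossing $\psi_1$ act as zero. The letter $*_k$ occurs only once, so the only relation to check is $\psi_1^2=\pm(y_1-y_2)$. It holds because, on the Specht module, the first residue is $\kappa_k$ and the first dot is zero. Let $S^\sharp(\nu)$ be the induction product of these $\ell$ modules.

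(b) Keeping only the words which begin with $*_1\cdots*_\ell$ defines an exact functor to $R_\Gamma$-modules. Each root occurs once in each word. So, by the facts above, this functor sends a simple module to a simple module or to zero, and distinct simple modules have distinct non-zero images. The image of $S^\sharp(\nu)$ has the character of $S^\nu$, and the result follows.
\end{proof}

\section{Ladders and preprojective algebras}

In this section $\F$ is arbitrary. Let $M$ be a nilpotent module over the complex preprojective algebra of a quiver $Q$, and let $\iota=(i_1,\ldots,i_N)$ be a sequence of vertices. Put $M_0=M$. Let $M_s$ be the smallest submodule of $M_{s-1}$ such that $M_{s-1}/M_s$ is supported at $i_s$. The \emph{string of $M$ along $\iota$} is the sequence of the numbers $\dim M_{s-1}/M_s$.

\begin{Theorem}\cite[Section~5]{KS}, \cite[Section~7]{LV}\label{KS}
There is a weight preserving bijection $L\mapsto Z(L)$ from the simple $R_Q$-modules to the irreducible components of Lusztig's varieties of nilpotent preprojective modules. For each $\iota$, the string of $L$ along $\iota$ is the string of every module in some dense open subset of $Z(L)$.
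\end{Theorem}

Here both sets are identified with the crystal $B(\infty)$. The statement about strings determines the bijection, so it commutes with automorphisms of $Q$.

Let $D$ be a simple $\HH_{\ell,r}$-module, and let $M$ be generic in $Z(D^\sharp)$. Every word of $D^\sharp$ begins with a root, and every root begins some word. By Theorem~\ref{KS}, the top of $M$ is the sum of its one-dimensional spaces at the roots. So $M$ is generated by these spaces, and the arrows into the roots act as zero. Let $X$ and $Y$ be the sums of the arrows $i\to i+1$ and of their reverses, respectively. They commute by the preprojective relations. Let $m_{*_k}$ span the space at $*_k$, and let $m_{(0,0,k)}$ be its image at $\kappa_k$. Put
$$m_{(u,v,k)}=Y^uX^vm_{(0,0,k)}.$$
These vectors and the $m_{*_k}$ span $M$. Since $M$ is nilpotent, $m_A=0$ for $A\notin B_r$. For a set $U$ of boxes, define $\rk_D(U)$ to be the dimension of the span of $\{m_A\mid A\in U\}$, for generic $M$.

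\begin{lemma}\label{initial}
Suppose that $m_A=0$ for all $A\notin B_n$, and that distinct boxes of $B_n$ with the same residue have distinct heights under $h$. There is a unique subset $\mu$ of $B_n$ such that
$$|\mu\cap U_h(i,t)|=\rk_DU_h(i,t)\quad\text{for all $i$ and $t$,}$$
and $\mu\in\Lambda_{\ell,r}$.
\end{lemma}
\begin{proof}
Uniqueness is clear. Let $\mu$ be the set of boxes $A$ such that $m_A$ is not in the span of the $m_{A'}$ with $\res A'=\res A$ and $h(A')>h(A)$. This set has the required counts. Applying $X$ or $Y$ to a linear relation shifts all heights by the same amount. So if a box is not in $\mu$, neither are its children, and $\mu$ is an $\ell$-partition.
\end{proof}

We call $h$ a \emph{ladder function} if $0<b<1$, if $eb\in\Z$ when $e<\infty$, and if $c_k\in b\kappa_k+\Z$ for all $k$. Then every $i$-box has height in $bi+\Z$.

\begin{Prop}\label{ladder}
Let $h$ be a ladder function, let $D$ be simple and let $\nu\in\Lambda_{\ell,r}$.
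\begin{enumerate}
\item If $d_{\nu D}\ne0$, then $|\nu\cap U_h(i,t)|\le\rk_DU_h(i,t)$ for all $i$ and $t$.
\item If $|\nu\cap U_h(i,t)|=\rk_DU_h(i,t)$ for all $i$ and $t$, then $d_{\nu D}=1$.
\item The numbers $\rk_DU_h(i,t)$ determine $D$.
\end{enumerate}
\end{Prop}
\begin{proof}
Choose any height $h(*_k)\in(c_k-1,c_k)$ for each root. Then
\begin{equation}\label{gap}
0<h(A)-h(P)<1\quad\text{whenever $P$ is a parent of $A$.}
\end{equation}
A \emph{slot} is a pair $(i,t)$ with $i\in I$ and $t\in bi+\Z$, or one of the pairs $(*_k,h(*_k))$. The slot of a box $A$ is $(\res A,h(A))$. Consider the slots whose residue occurs in $B_r$ and whose height lies between the least and the greatest height on $B_r$, together with the slots of the roots. List them by weakly increasing height, and let $\iota=(i_1,\ldots,i_N)$ be the sequence of their first entries.

We first compute the string of a generic $M\in Z(D^\sharp)$. Let $M_s$ be spanned by the vectors of the boxes and roots whose slots come after the $s$th slot $(i_s,t)$. By \eqref{gap}, $M_s$ is a submodule, and $M_{s-1}/M_s$ is supported at $i_s$. An $i_s$-box in a later slot has height at least $t+1$. By \eqref{gap}, it has a parent of height greater than $t$, and this parent is not at the vertex $i_s$. So $M_s$ is the smallest submodule of $M_{s-1}$ with quotient supported at $i_s$. By Theorem~\ref{KS}, the string $\bn$ of $D^\sharp$ has entry $1$ at the slot of each root, and entry
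\begin{equation}\label{entry}
\rk_DU_h(i,t-1)-\rk_DU_h(i,t)
\end{equation}
at the slot $(i,t)$. The entries add up to $r+\ell$, so $\iota^\bn$ is a word of $D^\sharp$. Now (c) follows from Lemma~\ref{string}(b).

Next, suppose that the word of a rooted $\nu$-tableau begins with $\iota^{\bn'}$. We say that the entries which correspond to the factor $i_s^{n'_s}$ are \emph{placed} in the $s$th slot. We claim that
\begin{equation}\label{placed}
\text{an entry placed in a slot of height $t$ has height at most $t$.}
\end{equation}
This is clear for roots. A box placed in $(i,t)$ has a parent placed in an earlier slot. By induction and \eqref{gap}, the height of the box is less than $t+1$. It lies in $t+\Z$, and the claim follows.

If $d_{\nu D}\ne0$, then $\iota^\bn$ is a word of $S^\sharp(\nu)$. By \eqref{placed}, the boxes of $\nu\cap U_h(i,t)$ are placed in slots $(i,t')$ with $t'>t$. Summing \eqref{entry} over these slots gives (a).

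Finally, let $\nu$ be arbitrary, and let $\bn(\nu)$ count the roots and the boxes of $\nu$ in each slot. By \eqref{placed}, if a word of $S^\sharp(\nu)$ begins with $\iota^{\bn'}$, then $\bn'\le\bn(\nu)$ lexicographically. Also, a rooted tableau has word $\iota^{\bn(\nu)}$ exactly when every entry is placed in its own slot. So this word has multiplicity $\bn(\nu)!$. By Lemma~\ref{string},
\begin{equation}\label{greedy}
\begin{gathered}
\text{$S^\sharp(\nu)$ has exactly one composition factor with string $\bn(\nu)$,}\\
\text{and it occurs with multiplicity one.}
\end{gathered}
\end{equation}
Under the hypothesis of (b) we have $\bn(\nu)=\bn$, so this factor is $D^\sharp$.
\end{proof}

\begin{Theorem}\label{integral}
Let $\F$ be any field. Suppose that $e=\infty$, or that $eb\in\{1,\ldots,e-1\}$. Then $h$ is triangular, and $C_h(D)$ consists of the $\lambda$ such that $|\lambda\cap U_h(i,t)|=\rk_DU_h(i,t)$ for all $i$ and $t$.
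\end{Theorem}
\begin{proof}
If $e=\infty$, adding a multiple of $\res$ to $h$ only reindexes the sets $U_h(i,t)$. So we may assume that $0<b<1$. Let $C_h(D)$ be the set in the statement. It is non-empty by \eqref{refine} and Lemma~\ref{initial}, so it is an $h$-class.

Fix $i$ and $t$. Choosing integer representatives for residues, define
$$\tau(A)=b\res A+\lceil h(A)-b\res A-t+bi\rceil.$$
This is a ladder function, and $U_\tau(i,bi)=U_h(i,t)$. So (T2) follows from Proposition~\ref{ladder}(a). For boxes of a given residue, $\tau$ is a weakly increasing function of $h$. Hence each $U_\tau(j,t')$ is one of the sets $U_h(j,t'')$. Now (T1) and (T3) follow from Proposition~\ref{ladder}(b) and (c).
\end{proof}

When $\ell=1$ and $eb=e-1$, the next result is James's regularisation theorem.

\begin{cor}\label{james}
Let $\F$ be any field, and let $h$ be a ladder function with $0\le c_k<1$ for all $k$. Then $D\mapsto C_h(D)$ is a bijection from the simple modules to the set of all $h$-classes. For every $\nu\in\Lambda_{\ell,r}$, the simple module attached to the class of $\nu$ occurs exactly once in $S^\nu$. All other composition factors of $S^\nu$ are attached to strictly larger classes.
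\end{cor}
\begin{proof}
By Theorem~\ref{integral}, only surjectivity needs proof. In the proof of Proposition~\ref{ladder}, we may give all roots negative height. Then $\iota^{\bn(\nu)}$ begins with all the roots. So the factor in \eqref{greedy} is $D^\sharp$ for some $D$, and $\nu\in C_h(D)$ by \eqref{entry}.
\end{proof}

\section{Cyclic covers}

In this section, $\chr\F=0$ and $e<\infty$. Let $p$ be an odd prime. We consider the cyclotomic quotient of rank $pr$ and level $p\ell$ for $\tilde e=pe$. Its components are indexed by the pairs $(k,g)$ with $1\le k\le\ell$ and $g\in\Z/p\Z$, and its parameters are $\tilde\kappa_{(k,g)}=\kappa_k+eg$. We call it the \emph{cover}, and we write $\tilde\Gamma^\sharp$ for its quiver with roots.

The maps $j\mapsto j+e$ and $g\mapsto g+1$ define an automorphism $\sigma$ of $\tilde\Gamma^\sharp$. Each orbit of vertices has $p$ elements, no two of which are joined, and the quotient is $\Gamma^\sharp$. For a word or sequence $\bi$ in $\Gamma^\sharp$, let $\tilde\bi$ be obtained by replacing each letter by the $p$ letters above it, in any order. For $\nu\in\Lambda_{\ell,r}$, let $\tilde\nu$ be the $p\ell$-partition whose component $(k,g)$ is $\nu^{(k)}$.

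\begin{Theorem}[Lusztig]\label{fold}
There is a bijection $L\mapsto\tilde L$ from the simple $R_{\Gamma^\sharp}$-modules to the $\sigma$-stable simple $R_{\tilde\Gamma^\sharp}$-modules, with the following properties.
\begin{enumerate}
\item The string of $\tilde L$ along $\tilde\iota$ is the string of $L$ along $\iota$ with each entry repeated $p$ times.
\item $[\tilde L:\tilde\bi]\equiv[L:\bi]\pmod p$ for every word $\bi$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We explain how to read this from the literature. By \cite{Ro,VV}, the simple modules correspond to the canonical basis elements. The number $[L:\bi]$ is the coefficient, at $\mathbf v=1$, of the element for $L$ in the monomial $\theta_{i_1}\theta_{i_2}\cdots$. The Cartan datum of $(\tilde\Gamma^\sharp,\sigma)$ is $p$ times that of $\Gamma^\sharp$, so the two have the same canonical basis up to $\mathbf v\mapsto\mathbf v^p$. The bijection and (a) are \cite[Theorem~14.4.9]{Lu}.

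In the construction of \cite[Chapters~11--14]{Lu}, the monomial for $\bi$ is the class of the semisimple complex attached to $\tilde\bi$, with its natural action of $\sigma$. Hence $[L:\bi]$ is the trace of an operator of order dividing $p$ on a multiplicity space of dimension $[\tilde L:\tilde\bi]$. An integer trace of such an operator is congruent to the dimension modulo $p$. This gives (b). See also \cite{MSZ}, where folding is carried out modulo $p$ algebraically.
\end{proof}

From now on, we choose $p$ so large that
\begin{itemize}
\item $p>8r$, and $p>d_{\nu D}$ for all $\nu\in\Lambda_{\ell,r}$ and all $D$,
\item the characters of the finitely many simple $R_{\Gamma^\sharp}$-modules with words of length $r+\ell$ remain linearly independent modulo $p$.
\end{itemize}

\begin{lemma}\label{cong}
There is an injection $D\mapsto\tilde D$ from the simple $\HH_{\ell,r}$-modules to the simple modules of the cover, such that
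\begin{enumerate}
\item $d_{\tilde\nu\tilde D}\equiv d_{\nu D}\pmod p$ for all $\nu\in\Lambda_{\ell,r}$,
\item $\rk_{\tilde D}$ is $\sigma$-invariant,
\item in a generic module of $Z(\tilde D^\sharp)$, we have $m_A=0$ for every box $A$ with $u+v\ge r$.
\end{enumerate}
\end{lemma}
\begin{proof}
A rooted $\tilde\nu$-tableau with word $\tilde\bi$ is the same as a division of the boxes and roots into an ordered sequence of sets, such that the $s$th set has one element at each vertex above $i_s$, and parents lie in earlier sets. The automorphism $\sigma$ permutes these divisions. The fixed ones correspond to the rooted $\nu$-tableaux with word $\bi$. So
$$[S^\sharp(\tilde\nu):\tilde\bi]\equiv[S^\sharp(\nu):\bi]\pmod p.$$
Expand the left hand side over the composition factors of $S^\sharp(\tilde\nu)$. The character of this module is $\sigma$-invariant, and twisting a simple module by $\sigma$ does not change the multiplicity of $\tilde\bi$. So the factors which are not $\sigma$-stable contribute a multiple of $p$. By Theorem~\ref{fold}(b),
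$$\sum_L[S^\sharp(\tilde\nu):\tilde L]\,[L:\bi]\equiv\sum_L[S^\sharp(\nu):L]\,[L:\bi]\pmod p$$
for all $\bi$. By the choice of $p$, it follows that $[S^\sharp(\tilde\nu):\tilde L]\equiv[S^\sharp(\nu):L]$ for all $L$.

Take $L=D^\sharp$. Choosing $\nu$ with $0<d_{\nu D}<p$ shows that $\tilde L$ is a factor of some $S^\sharp(\tilde\nu)$. By Theorem~\ref{fold}(a), it has a word beginning with all the roots. So $\tilde L=\tilde D^\sharp$ for a unique $\tilde D$, and (a) follows from Lemma~\ref{sharp}. Since $\tilde L$ is $\sigma$-stable, so is $Z(\tilde L)$. This proves (b).

Choose $\iota=(*_1,\ldots,*_\ell,i_1,\ldots,i_N)$ such that the string of $L$ along $\iota$ has positive entries with sum $r+\ell$. Then $N\le r$. By Theorems~\ref{fold}(a) and~\ref{KS}, the part of a generic module of $Z(\tilde L)$ away from the roots has a filtration with $N$ layers, each supported on one orbit of vertices. No arrow joins two vertices of an orbit. So every product of $r$ of the operators $X,Y$ is zero, which proves (c).
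\end{proof}

We extend a height function $h$ to the cover by $h(u,v,(k,g))=h(u,v,k)$. Suppose that $j\in\Z/\tilde e\Z$ lies above $i\in I$. Then each $i$-box has exactly one lift of residue $j$. So
\begin{equation}\label{lift}
|\tilde\nu\cap U_h(j,t)|=|\nu\cap U_h(i,t)|\quad\text{for all }\nu\in\Lambda_{\ell,r}.
\end{equation}

Now let $h$ be generic for $\HH_{\ell,r}$. By Lemma~\ref{cong}(c), we can apply Lemma~\ref{initial} to $\tilde D$ with $n=r$. The resulting $p\ell$-partition is $\sigma$-invariant, by uniqueness and Lemma~\ref{cong}(b). So it is $\tilde\mu$ for some $\mu=\mu_h(D)\in\Lambda_{\ell,r}$, and
\begin{equation}\label{mu}
|\tilde\mu\cap U_h(j,t)|=\rk_{\tilde D}U_h(j,t)\quad\text{for all $j$ and $t$.}
\end{equation}
Call a box of the cover \emph{near} if $|v-u|<\tilde e/2$. Let $U^0_h(j,t)$ be the set of near boxes in $U_h(j,t)$.

\begin{Prop}\label{bound}
Let $h$ be generic, and let $\mu=\mu_h(D)$.
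\begin{enumerate}
\item If $\eta$ lies in the column of $\tilde D$, then $|\eta\cap U_h^0(j,t)|\le|\tilde\mu\cap U^0_h(j,t)|$ for all $j$ and $t$.
\item If $d_{\nu D}\ne0$, then $\nu\preceq_h\mu$.
\item Suppose that $h'$ is generic, and that $h_0$ lies in the closures of the chambers of $h$ and $h'$. Then $\mu_h(D)$ and $\mu_{h'}(D)$ lie in the same $h_0$-class.
\item If $b=1/\tilde e$, then $d_{\mu D}=1$, and $\mu$ determines $D$.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) Each component of the cover has at most one near diagonal of residue $j$. Since $a+b=1$, the set $U_h^0(j,t)$ meets this diagonal in all its boxes from some point on. Take a ladder function $\tau$ for the cover. It increases by $1$ at each step along a diagonal, and we may add any integer to it on each component separately. So we can choose $\tau$ such that the near boxes of $U_\tau(j,0)$ are exactly those of $U^0_h(j,t)$. By Lemma~\ref{cong}(c), boxes which are not near do not affect ranks. Now Proposition~\ref{ladder}(a) and \eqref{mu} give
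$$|\eta\cap U_h^0(j,t)|\le|\eta\cap U_\tau(j,0)|\le\rk_{\tilde D}U_\tau(j,0)=\rk_{\tilde D}U_h(j,t)=|\tilde\mu\cap U^0_h(j,t)|.$$

(b) Since $0<d_{\nu D}<p$, Lemma~\ref{cong}(a) shows that $\tilde\nu$ lies in the column of $\tilde D$. All its boxes are near, so we can apply (a) and \eqref{lift}.

(c) By \eqref{refine} and Lemma~\ref{cong}(c), the equality \eqref{mu} also holds for the sets $U_{h_0}(j,t)$. Its right hand side is then the same for $h$ and $h'$. Now use \eqref{lift}.

(d) In this case Theorem~\ref{integral} applies to the cover, and $\tilde\mu\in C_h(\tilde D)$ by \eqref{mu}. So $\mu$ determines $\tilde D$, and hence $D$. Also $d_{\mu D}\equiv d_{\tilde\mu\tilde D}=1\pmod p$, which forces $d_{\mu D}=1$.
\end{proof}

\section{Isomorphisms between simple $\HH_{\ell,r}$-modules}

Proposition~\ref{bound} bounds each column from above in every generic direction, and shows that the bound is attained in one chamber. We now pass from one chamber to the next. Call a height function \emph{admissible} if at least one of the following holds:
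\begin{itemize}
\item $0<b<1$,
\item $b$ is irrational,
\item boxes of $B_r$ in different components never have both the same residue and the same height.
\end{itemize}
Generic height functions are admissible. Each of the hyperplanes separating the chambers either fixes $b$, or expresses some $c_k-c_l$ in terms of $b$. So the common wall of two adjacent chambers always contains admissible points.

\begin{lemma}\label{constant}
Let $e<\infty$, and let $h$ be admissible. Suppose that $\nu\preceq_h\lambda$ for every $\nu$ in the column of $D$. Then $\nu\mapsto d_{\nu D}$ is constant on the $h$-class of $\lambda$.
\end{lemma}
\begin{proof}
Suppose first that the third condition holds and that $b\notin(0,1)$. Then $ab\le0$. So the boxes of $B_r$ with a given residue and height lie in one component, and form a chain for the coordinatewise order. An $\ell$-partition meets this chain in an initial segment. Hence each $h$-class has one element, and there is nothing to prove.

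In the remaining cases, let $\theta=eb$. If $\theta$ is irrational, put $\hat e=\infty$. Otherwise $0<b<1$, and we let $\hat e$ be $e$ times the denominator of $\theta$. Write
$$h(u,v,k)=u+b(\kappa_k+v-u)+\gamma_k.$$
Adding $e$ to $\kappa_k$ does not change $\HH_{\ell,r}$, and it subtracts $\theta$ from $\gamma_k$. So we may assume that $\gamma_k-\gamma_l\in\Z$ whenever $\gamma_k-\gamma_l\in\Z+\theta\Z$. Suppose that two boxes have the same height, and that their values of $\kappa_k+v-u$ differ by $en$. Our assumption gives $\theta n\in\Z$, so the boxes have the same residue modulo $\hat e$. Thus the $h$-classes for $e$ and for $\hat e$ are the same. By Theorem~\ref{integral}, $h$ is triangular for $(\hat e,\kappa)$.

Since the characters of simple modules are linearly independent, $\nu\mapsto d_{\nu D}$ is a linear combination of the functions $\nu\mapsto[S^\nu:\bi]$. Each of these counts tableaux, so it is a sum of the analogous functions for $\hat e$. Hence
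$$d_{\nu D}=\sum_Ex_E\,\hat d_{\nu E}\quad\text{for all }\nu\in\Lambda_{\ell,r},$$
with $x_E\in\mathbb Q$. Here $E$ runs over the simple modules for $(\hat e,\kappa)$, and $\hat d_{\nu E}$ are their decomposition numbers.

Let $H_0$ be the largest value of $H$ on the classes $C_h(E)$ with $x_E\ne0$. By (T1) and (T2), on the set where $H(\nu)\ge H_0$, the function $\nu\mapsto d_{\nu D}$ is the sum of $x_E$ times the indicator function of $C_h(E)$. By (T3), it is not identically zero there. So $H_0\le H(\lambda)$. The class of $\lambda$ therefore lies in this set, and the result follows.
\end{proof}

The following is our main result.

\begin{Theorem}\label{main1}
Suppose that $\chr\F=0$ or $e=\infty$. Then every admissible height function is triangular. In particular, for generic $h$ there is an injection $D\mapsto\lambda_h(D)$ such that $d_{\lambda_h(D)D}=1$, and such that $d_{\nu D}\ne0$ only if $\nu\preceq_h\lambda_h(D)$.
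\end{Theorem}
\begin{proof}
By Theorem~\ref{integral}, we may assume that $e<\infty$. Call a chamber \emph{good} if its points $h$ are triangular with $\lambda_h(D)=\mu_h(D)$ for all $D$. There is a generic $h$ with $b=1/\tilde e$, because $\tilde e>2r$. Its chamber is good by Proposition~\ref{bound}(b) and (d).

Let $h$ lie in a good chamber, and let $h_0$ be an admissible point of its closure. Define $C_{h_0}(D)$ to be the $h_0$-class of $\lambda_h(D)$. Then (T2) holds by \eqref{refine}, and (T1) holds by Lemma~\ref{constant}. Suppose that $C_{h_0}(D)=C_{h_0}(D')$. By (T1), both $\lambda_h(D)$ and $\lambda_h(D')$ lie in both columns. Each is then below the other for $\preceq_h$. So they are equal, and $D\cong D'$. Thus $h_0$ is triangular.

Now let $h'$ lie in another chamber whose closure contains $h_0$. By Proposition~\ref{bound}(c), $\mu_{h'}(D)\in C_{h_0}(D)$. So its decomposition number is $1$, and it determines $D$. By Proposition~\ref{bound}(b), the chamber of $h'$ is good.

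Any two chambers are joined by a sequence of adjacent ones, and every wall contains admissible points. So all chambers are good. Every admissible function lies in the closure of a chamber, so it is triangular by the second paragraph.
\end{proof}

For $\nu\in\Lambda_{\ell,r}$, put
$$\pi(\nu)=\Big(\sum_{(u,v,k)\in\nu}u,\ \sum_{(u,v,k)\in\nu}v,\ |\nu^{(1)}|,\ldots,|\nu^{(\ell)}|\Big).$$
The \emph{Newton polytope} of $D$ is the convex hull of the points $\pi(\nu)$ with $d_{\nu D}\ne0$. Consider a vertex which is the unique maximum of a linear form $(a,b,c_1,\ldots,c_\ell)$ with $a+b\ge0$. After a small perturbation and a rescaling, the form is a generic height function $h$. By Theorem~\ref{main1}, the only element of the column over this vertex is $\lambda_h(D)$.

The next result gives the isomorphisms between the labellings. For generic $h$ and $\lambda=\lambda_h(D)$, write $D=D_h(\lambda)$.

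\begin{Theorem}\label{main2}
Suppose that $\chr\F=0$ or $e=\infty$. Let $h$ and $h'$ be generic, and let $h_0$ be an admissible point in the closures of both of their chambers. If $D_h(\lambda)$ is defined, then the $h_0$-class of $\lambda$ has a largest element $\mu$ for $\preceq_{h'}$, and
$$D_h(\lambda)\cong D_{h'}(\mu).$$
Any two labellings are related by finitely many such steps.
\end{Theorem}
\begin{proof}
Let $D=D_h(\lambda)$. By \eqref{refine}, both $\lambda$ and $\lambda_{h'}(D)$ are largest in the column of $D$ for $\preceq_{h_0}$. So both lie in $C_{h_0}(D)$. By (T1), this whole class lies in the column. Hence $\lambda_{h'}(D)$ is its largest element for $\preceq_{h'}$.
\end{proof}

Finally, we describe the labels. For $\lambda\in\Lambda_{\ell,r}$ and $z\in\Z$, let $\varphi_k(z)$ be the height of the first box not in $\lambda$ on the diagonal $v-u=z$ of the $k$th component.

\begin{Defn}\label{regular}
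The $\ell$-partition $\lambda$ is \emph{$h$-regular} if there are no $k$, $l$ and $z\le z'$ with $\kappa_k+z=\kappa_l+z'$ in $I$, such that
\begin{equation}\label{illegal}
\varphi_k(z)<\varphi_l(z')\quad\text{and}\quad\varphi_k(z+1)>\varphi_l(z'+1).
\end{equation}
\end{Defn}

This is the regularity condition of Sam and Tingley, written in terms of the rim instead of arm and leg lengths. They prove the following \cite{ST}. Suppose that
\begin{equation}\label{aligned}
\begin{gathered}
e<\infty,\qquad 0<b<1,\qquad |c_k-c_l|<1\ \text{ for all $k,l$},\\
1,\ b,\ c_2-c_1,\ldots,c_\ell-c_1\ \text{ are linearly independent over $\mathbb Q$}.
\end{gathered}
\end{equation}
Then the $h$-regular $\ell$-partitions form a copy of the crystal of the simple $\widehat{\mathfrak{sl}}_e$-module of highest weight $\Lambda_{\kappa_1}+\cdots+\Lambda_{\kappa_\ell}$. By \cite{Ari}, the number of those of size $r$ is therefore the number of simple $\HH_{\ell,r}$-modules. We use only this count.

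\begin{Theorem}\label{main3}
Suppose that $\chr\F=0$ or $e=\infty$, and let $h$ be generic. Then every $\lambda_h(D)$ is $h$-regular. If \eqref{aligned} holds, then the labels $\lambda_h(D)$ are exactly the $h$-regular $\ell$-partitions of $r$.
\end{Theorem}
\begin{proof}
By the count above, it suffices to prove the first statement. We work in the cover. If $e=\infty$, the same argument applies with the tildes omitted and with (T2) in place of Proposition~\ref{bound}(a).

Suppose that $\lambda=\lambda_h(D)$ satisfies \eqref{illegal}. Put $s=\kappa_k$, $s'=s+z-z'\le s$ and $j_0=s+z$. Define
$$\beta=\{\lambda^{(k)}_n-n+s\mid n\ge1\},\qquad\beta'=\{\lambda^{(l)}_n-n+s'\mid n\ge1\}.$$
Let $\varphi(j)=\varphi_k(j-s)$ and $\varphi'(j)=\varphi_l(j-s')$. The difference $\varphi(j+1)-\varphi(j)$ is $b-1$ if $j\in\beta$, and is $b$ otherwise. The same holds for $\varphi'$ and $\beta'$. So \eqref{illegal} says that $j_0\in\beta'\setminus\beta$, and that $\delta=\varphi-\varphi'$ satisfies
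$$\delta(j_0)<0<\delta(j_0+1)=\delta(j_0)+1.$$
In particular $-r\le z\le z'<r$. Hence $s-s'<2r$, and the sets $\beta$ and $\beta'$ agree outside the interval $[s'-r,s+r)$, whose length is less than $4r$.

There are two distinct components of $\tilde\lambda$, equal to $\lambda^{(k)}$ and $\lambda^{(l)}$, whose parameters are $s$ and $s'$ modulo $\tilde e$. For $j\in\beta\setminus\beta'$, let $\eta_j$ be obtained from $\tilde\lambda$ by changing these two components, exchanging $j\in\beta$ with $j_0\in\beta'$. For the linear quiver, the classes of level one Specht modules are flag minors \cite{LNT}. Since $s\ge s'$, they satisfy the Pl\"ucker exchange relation \cite[Section~9.1]{Ful} for $j_0\in\beta'$. Reduce the residues in this identity of characters modulo $\tilde e$, and shuffle with the other components. This gives
$$d_{\tilde\lambda\tilde D}=\sum_{j\in\beta\setminus\beta'}\pm\, d_{\eta_j\tilde D}.$$
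The left hand side is non-zero by Lemma~\ref{cong}(a). So some $\eta_j$ lies in the column of $\tilde D$.

Since $\tilde e>8r$, the diagonals on which $\eta_j$ differs from $\tilde\lambda$ are near, and within one component they have distinct residues. Suppose that $j<j_0$. Then in residue $j_0$, a box of height $\varphi'(j_0)-1$ is replaced by a box of height $\varphi(j_0)$. The height increases by $\delta(j_0)+1>0$. Suppose that $j>j_0$. Then in residue $j_0+1$, a box of height $\varphi(j_0+1)-1$ is replaced by a box of height $\varphi'(j_0+1)$. The height increases by $-\delta(j_0)>0$. Since $\lambda=\mu_h(D)$, both cases contradict Proposition~\ref{bound}(a).
\end{proof}

\begin{cor}\label{levelone}
Let $\ell=1$, $\chr\F=0$ and $e<\infty$, and let $\theta\in(0,e)$ be irrational. The partitions of $r$ with no hook of length $en$ and leg length $\lfloor n\theta\rfloor$, for any $n\ge1$, label the simple modules. The corresponding rows of the decomposition matrix form a unitriangular matrix when ordered by
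$$(e-\theta)\sum_j\binom{\lambda'_j}{2}+\theta\sum_j\binom{\lambda_j}{2}.$$
\end{cor}
\begin{proof}
Take $b=\theta/e$ and $c_1=0$. The displayed statistic is $eH(\lambda)$. A pair $z<z'=z+en$ such that $\varphi_1$ rises at $z$ and falls at $z'$ is the same as a hook of length $en$. If its leg length is $m$, then $\varphi_1(z')-\varphi_1(z)=n\theta-m$. So \eqref{illegal} means that $m=\lfloor n\theta\rfloor$. Now apply Theorems~\ref{main1} and~\ref{main3}.
\end{proof}

\begin{example}
Let $\ell=1$, $e=3$ and $r=6$. The principal block has five simple modules, with the following columns.
\begin{align*}
D_1&:\ (6),\ (5,1),\ (3,2,1),\ (2^3), & D_4&:\ (3,2,1),\ (3,1^3),\ (2^3),\ (2,1^4),\\
D_2&:\ (5,1),\ (4,1^2),\ (3^2),\ (3,2,1), & D_5&:\ (3^2),\ (3,2,1),\ (2,1^4),\ (1^6).\\
D_3&:\ (4,1^2),\ (3,2,1),\ (3,1^3),
\end{align*}
The labels depend on $\theta=3b$ as follows.
$$\begin{array}{c|ccccc}
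 & D_1&D_2&D_3&D_4&D_5\\ \hline
\theta<1&(2^3)&(3,2,1)&(3,1^3)&(2,1^4)&(1^6)\\
1<\theta<3/2&(6)&(5,1)&(3,1^3)&(2,1^4)&(1^6)\\
3/2<\theta<2&(6)&(5,1)&(4,1^2)&(2,1^4)&(1^6)\\
\theta>2&(6)&(5,1)&(4,1^2)&(3,2,1)&(3^2)
\end{array}$$
The first and last rows consist of the $3$-restricted and the $3$-regular partitions of the block. At $\theta=3/2$, the class of $D_3$ is $\{(4,1^2),(3,1^3)\}$.
\end{example}

\begin{rem}
We indicate where the familiar labellings occur. Take $b=0$ and $c_k=rk$. Then $H$ strictly reverses the dominance order. So for nearby generic $h$, the label $\lambda_h(D)$ is the Kleshchev $\ell$-partition attached to $D$ by the cellular basis of \cite{DJM}. Permuting the $c_k$ gives the labellings for the other orders of the parameters, which are denoted $D^\xi(\lambda)$ in \cite{RS}. The labellings of \cite{CGG,Bow} arise by perturbing linear forms with $a+b=0$, as explained after Theorem~\ref{main1}.

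Changing the signs of all residues replaces $\kappa$ by $-\kappa$ and transposes each component. So it interchanges $a$ and $b$. The generalized Mullineux involution of \cite{JL} is therefore a composite of the steps in Theorem~\ref{main2}, followed by conjugation. In level one, Fayers \cite{F2} obtained such a factorization from crystals. Theorem~\ref{main1} shows that every intermediate partition indexes a Specht module which contains the given simple module exactly once.
\end{rem}

\end{document}
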